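\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\gN}{g_{\rm N}}
\newcommand{\rmax}{r_{\rm max}}

\title{Gravitational potential and Tully--Fisher relation\\ in multi-fractional spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multi-fractional theories with ordinary and with weighted derivatives, gravity depends on two free functions of the measure weight $v$. Earlier work fitted the outer part of three galaxy rotation curves with one adjustable radius per galaxy, but missed the inner part and the Tully--Fisher relation. We give explicit, galaxy-independent couplings, periodic in $\ln v$, that remove both failures for spherical galaxies. We prove that the full non-linear field equations have a static solution with a regular centre. For a short period and a weak field, its potential approaches a closed-form law of MOND type, uniformly from the centre to any fixed radius. The rotation curve is Newtonian at high acceleration and has a plateau $v_{\rm flat}^4=GMa_0$ beyond $r_*=\sqrt{GM/a_0}$, with no parameter attached to the galaxy. The force carries fine ripples and the kinetic coupling changes sign. Two no-go theorems for arbitrary couplings show that both features are needed, the second under a monotonicity assumption. We do not establish stability, and there is no extra lensing.
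\end{abstract}

\section{Introduction}

In many approaches to quantum gravity, the dimension of spacetime depends on the scale at which it is measured \cite{Car}. Multi-fractional theories turn this property into a field theory by placing a weight $v(x)$ in the integration measure \cite{frc11,rev}. Typically, the weight is a power law modulated by logarithmic oscillations, the mark of a discrete scale invariance. One of its scales may be astrophysical, so it is natural to ask whether such a geometry can do the work attributed to dark matter.

Calcagni and Varieschi \cite{CV} examined this question. In the theory $T_v$ with weighted derivatives, they obtained the potential
\be\label{CVpot}
\Phi\simeq-\frac{GM}{r}+\frac{GM}{r_*}\ln\frac{r}{r_*}
\ee
at first order in the fractional correction, for a fractional exponent $\alpha=4/3$ and a vanishing measure potential $U(v)$. With $r_*$ adjusted for each object, the model matched three galaxies at medium and large radii. Three problems were left open. The potential was not known at all scales. The inner curves were not reproduced. Finally, the baryonic Tully--Fisher relation $v_{\rm flat}^4\propto M$ \cite{TF,BTF} required $r_*\propto\sqrt M$, a condition with no known origin which the fitted radii did not satisfy. Those authors suggested trying $U\neq0$.

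Related models share the last problem. With a fractional Laplacian, the length $\sqrt{GM/a_0}$ is inserted by hand \cite{Giu}. In the most recent version of fractional-dimension gravity, the dimension is a function of the radius which is calibrated on the rotation data of each galaxy \cite{Var}. In scalar-tensor gravity it is easy to get a $1/r$ force from a potential, and the difficulty is the factor $\sqrt M$ \cite{BEF}. The standard realizations of modified Newtonian dynamics (MOND) \cite{Mil} obtain this factor from a non-quadratic kinetic term \cite{BM} or from further fields, as in phase-coupling gravity \cite{PCG}. The action of $T_v$ has neither.

Here we show that this action is nevertheless sufficient. We let its two free functions be log-periodic in $v$. The weight then crosses many periods inside a galaxy, and the quadratic kinetic term acts on average as a non-quadratic one. This kind of effect is known in the theory of non-linear waves \cite{Whi} and in homogenization theory \cite{BDM}. Our contribution is to find couplings for which the averaged law is Milgrom's, and to prove that exact solutions follow it from the centre outwards. This settles the three problems for static spherical sources. The same construction works in the theory $T_1$ with ordinary derivatives. To our knowledge, $r_*\propto\sqrt M$ has not been derived before from a galaxy-independent multi-fractional action.

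The paper is organized as follows. Section \ref{sec2} sets up the field equations. Section \ref{sec3} contains the couplings, the potential, the rotation curve and the Poisson equation for sources of general shape. Section \ref{sec4} gives the two no-go theorems, and section \ref{sec5} our conclusions and the limits of the result. The proofs are in the appendices.

\section{Field equations in multi-fractional theories}\label{sec2}

We work in four topological dimensions and keep the speed of light $c$ explicit.

\subsection{$T_1$ and $T_v$: equations of motion}

Let $g_{\mu\nu}$ be the metric of the physical (fractional) frame and $\bar g_{\mu\nu}=vg_{\mu\nu}$ that of the integer frame. The action of both theories can be written as \cite{frc11,CV}
\be\label{act}
S=\frac{c^4}{16\pi G}\int d^4x\sqrt{|\bar g|}\left[\bar R-\frac{\Om}{2}(\bar\p\ln v)^2-\frac{2U}{v}\right]+S_{\rm m}\,,
\ee
with $\Om=\frac92wv^2$ in $T_v$ and $\Om=3+2wv^2$ in $T_1$. The functions $w(v)$ and $U(v)$ are arbitrary \cite{rev}, so every statement below about $T_v$ also holds for $T_1$. Define
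\be
\psi:=-\frac{c^2}{2}\ln v\,,\qquad V:=\frac{c^4U}{2v}\,.
\ee
Varying the metric gives\footnote{In \cite{CV}, the kinetic term proportional to $\bar g_{\mu\nu}$ is printed with the opposite sign. We use the sign that follows from \eqref{act}.}
\be\label{eom}
\bar G_{\mu\nu}=\frac{8\pi G}{c^4}\bar T_{\mu\nu}+\frac{2}{c^4}\left\{\Om\,\p_\mu\psi\p_\nu\psi-\bar g_{\mu\nu}\left[\frac\Om2(\bar\p\psi)^2+V\right]\right\}.
\ee
The weight is not varied and no derivative of $\Om$ or $V$ occurs in \eqref{eom}. Piecewise continuous couplings are therefore admissible.

We take free particles to follow geodesics of the physical metric, so that $\bar\nabla^\mu\bar T_{\mu\nu}=\bar T\p_\nu\psi/c^2$. As in \cite{CV}, the potential is read from that metric, $g_{tt}=-c^2e^{2\Phi/c^2}$. The weighted gradient used in \cite{CV} to define the force differs from $\nabla\Phi$ by $\Phi\nabla\psi/c^2$, which is a post-Newtonian term for our solutions.

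We do not start from the Poisson equation of \cite{CV}. It comes from a perturbation of $g_{\mu\nu}=\eta_{\mu\nu}$, and this background is not a solution when the weight depends on the radius. Indeed, for $g_{\mu\nu}=\eta_{\mu\nu}$ the time and angular components of the vacuum equations differ by a term proportional to $\p_rv/(rv)$, for any $w$ and $U$. We solve \eqref{eom} directly.

\subsection{$T_1$ and $T_v$: static equations in spherical coordinates}

Write
\be
d\bar s^2=-e^{2\bar\Phi/c^2}c^2dt^2+\frac{dr^2}{h}+r^2d\Sigma^2,\qquad h=1-\frac{2m(r)}{c^2r}\,,
\ee
where $d\Sigma^2$ is the metric of the unit sphere. Then $\Phi=\bar\Phi+\psi$. Introduce
\be\label{defs}
s:=\sqrt h\,\p_r\psi\,,\qquad E:=\tfrac12\Om s^2,\qquad P:=E-V\,,\qquad j:=\Om s\,.
\ee
Up to a factor $1/(4\pi G)$, the measure sector has energy density $E+V$, radial pressure $P$ and tangential pressure $-(E+V)$.

For the baryons we prescribe the integer-frame density $\rho(r)$ and set
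\be
\varrho:=4\pi G\rho\,,\qquad M(r):=4\pi\int_0^r\rho\,r^2dr\,,\qquad \gN(r):=\frac{GM(r)}{r^2}\,.
\ee
To close the system we let them move on randomly oriented circular orbits \cite{Ein}. Their radial pressure vanishes, and their equation of motion fixes the tangential pressure to $\rho c^2\beta^2/2$, where $\beta^2=r\p_r\Phi/(c^2+r\p_r\psi)$. Another non-relativistic stress would change the equations below only at order $c^{-2}$.

The $tt$ and $rr$ components of \eqref{eom} are
\be\label{tov}
\p_rm=r^2\left(\varrho+\frac{P+2V}{c^2}\right),\qquad \p_r\bar\Phi=\frac{m+r^3P/c^2}{r^2h}\,.
\ee
Given these, the angular component is equivalent to the conservation of the total stress,
\be\label{cons}
\p_rP=(1-\beta^2)\varrho\,\p_r\psi-2E\left(\frac2r+\frac{\p_r\bar\Phi}{c^2}\right).
\ee
At a jump of the couplings, $\psi$, $m$, $\bar\Phi$ and $P$ are continuous. Hence $\bar G_{\mu\nu}$ stays bounded and there are no surface layers.

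We call a solution \emph{regular} if $s>0$ for $r>0$, while $s\to0$ and $m=O(r^3)$ at the centre. For such a solution $\psi$ can serve as the independent variable:
\be\label{sys}
\boxed{\;\frac{dr}{d\psi}=\frac{\sqrt h}{s}\,,\qquad \frac{dP}{d\psi}=(1-\beta^2)\varrho-\sqrt h\left(\frac2r+\frac{\p_r\bar\Phi}{c^2}\right)j\,.\;}
\ee
Here $s$ and $j$ are known functions of $\psi$ and $P$,
\be\label{jP}
s=\sqrt{\frac{2(P+V)}{\Om}}\,,\qquad j={\rm sgn}(\Om)\sqrt{2\Om(P+V)}\,,\qquad \p_Pj=\frac1s\,.
\ee

Equation \eqref{cons} ties the weight to the matter. This is the usual consequence of the Bianchi identity for a non-dynamical scalar \cite{Blu}, and it is compatible with $v$ being a fixed function of the coordinates. Take any decreasing profile $v(x)$ with $v(0)=1$, for instance $1-(x/x_*)^{3(\alpha-1)}$ with $\alpha>1$, whose minus sign corresponds to the final-point presentation \cite{CRR}. The equation $v(x)=e^{-2\psi(r)/c^2}$ defines a radial coordinate $x$ away from the centre. One profile then serves all galaxies, and what the matter determines is the metric function $r(x)$.

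\section{Theory $T_v$ with log-periodic couplings}\label{sec3}

\subsection{$T_v$: couplings}

Let $\e>0$ be a constant with the dimension of a potential and let $\theta\in[0,2)$ be $2\psi/\e$ modulo $2$. We choose
\be\label{model}
\boxed{\;(\Om,V)=\begin{cases}(\Om_+,\;V_+\theta^6)\,, & 0\leq\theta<1\,,\\[2pt] (-\Om_-,\;-V_-)\,, & 1\leq\theta<2\,,\end{cases}\;}
\ee
and speak of positive and negative layers. Both $\Om$ and $U/v$ are invariant under the discrete scaling $v\to e^{2\e/c^2}v$. The constants are
\be\label{pars}
\Om_+=\frac{3\Lambda^2}{I^2}\,,\quad V_+=\frac23a_0^2\Lambda^6,\quad \Om_-=2\sigma\,,\quad V_-=\sigma a_0^2\,,\quad \sigma:=\frac{\Lambda^4}{4I}+\delta\,,
\ee
where $a_0$ is an acceleration, $\Lambda$ and $\delta$ are positive numbers and
\be
I:=\int_0^\infty\left(\sqrt{1+y^6}-y^3\right)dy=\frac18B\!\left(\frac16,\frac13\right)\approx1.05\,.
\ee
None of these constants refers to a galaxy.

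The central object is the average of $j$ over one period of $\psi$ at fixed $P\in[0,V_-]$:
\be\label{J}
J(P):=\langle j\rangle=\sqrt{\frac{\Om_+}{2}}\int_0^1\sqrt{P+V_+\theta^6}\,d\theta-\sqrt{\frac{\Om_-}{2}(V_--P)}=:J_+(P)-J_-(P)\,.
\ee
This function is continuous. On $(0,V_-)$ it is smooth, with $J'=\langle1/s\rangle>0$. Its end values are $J(0)=-\delta a_0$ and $J(V_-)>a_0\Lambda^4/(4I)$. We can thus define an acceleration $\xi$ as a function of $\gN$ by
\be\label{xi}
\gN=J(P)\,,\qquad \xi(\gN)=\frac{1}{J'(P)}\,.
\ee

\subsection{$T_v$: Newton's potential}

The idea is the following. If we send $c\to\infty$ in \eqref{sys} and replace $j$ by its average, we get $dr/d\psi=J'$ and $dP/d\psi=\varrho-2J/r$. These equations conserve $r^2J(P)-GM(r)$, which should vanish for a regular centre. Then $\p_r\psi=\xi(\gN)$. The replacement is not valid near the origin, where the integration constant is fixed, and the relativistic terms must be controlled uniformly in $\e$. The following theorem, proved in Appendix \ref{appA}, deals with both points.

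\paragraph{Theorem 1.} \emph{Fix $a_0,\Lambda,\delta>0$ and a radius $\rmax$. Let $\rho\in C^1[0,\rmax]$ be non-negative, with $\rho(0)>0$ and $\max\gN<J(V_-)$. There are constants $\e_0$, $c_0$ and $C$ such that, for all $\e<\e_0$ and $c>c_0$, the exact equations \eqref{tov}--\eqref{cons} with couplings \eqref{model} have a unique regular solution on $[0,\rmax]$ with $v(0)=1$ and $\Phi(0)=0$. It satisfies}
\be\label{main}
\boxed{\;\left|\Phi(r)-\int_0^r\left[\gN+\xi(\gN)\right]dr'\right|\leq C\left(\sqrt\e+c^{-2}\right),\qquad 0\leq r\leq\rmax\,.\;}
\ee
\emph{The constants can be taken the same for any family of densities that is bounded in $C^1$ and has $\rho(0)$ and $J(V_-)-\max\gN$ bounded away from zero.}

\medskip
Estimates are written in units where $a_0=\rmax=1$, so $c>c_0$ is the weak-field condition. The last sentence of the theorem means that a single action describes a whole population of galaxies of different masses, sizes and profiles. The physical areal radius $r/\sqrt v$ and density $v^2\rho$ differ from $r$ and $\rho$ at order $c^{-2}$.

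To evaluate $\xi$, put $P=\frac23a_0^2z^3$ and $y=\Lambda\theta$ in \eqref{J}. Since $\int_0^\infty(\sqrt{z^3+y^6}-y^3)\,dy=Iz^2$, we have exactly
\begin{align}
\frac{J}{a_0}&=-\delta+z^2+\sigma\left(1-\sqrt{1-\frac{2z^3}{3\sigma}}\right)-\frac1I\int_\Lambda^\infty\left(\sqrt{z^3+y^6}-y^3\right)dy\,,\\
a_0J'&=\frac1z+\frac12\left(1-\frac{2z^3}{3\sigma}\right)^{-1/2}-\frac{3}{4I}\int_\Lambda^\infty\frac{dy}{\sqrt{z^3+y^6}}\,.
\end{align}
The two integrals are at most $z^3/(4\Lambda^2)$ and $1/(2\Lambda^2)$. As $\Lambda\to\infty$ and $\delta\to0$, the total acceleration $g:=\gN+\xi$ therefore tends to
\be\label{law}
\boxed{\;g=\gN+\frac{2a_0z}{2+z}\,,\qquad \gN=a_0z^2\left(1+\frac z3\right),\;}
\ee
uniformly on bounded ranges of $\gN\geq0$. Given a population of galaxies and a tolerance, one first chooses $\Lambda$ and $\delta$ and then $\e$. Up to post-Newtonian terms, every potential in the population then agrees with the integral of \eqref{law} within that tolerance.

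Each ingredient of \eqref{model} has a definite role. The positive layers alone would give $J(0)>0$, a wall tension that the negative layers cancel up to $\delta$. A minimum $V\propto\theta^n$ with $n>2$ gives $J-J(0)\propto P^{1/2+1/n}$ at small $P$, hence $\xi\propto\gN^{(n-2)/(n+2)}$ when $\delta\to0$. A flat curve selects $n=6$, and the factor $\sqrt M$ comes with it.

\subsection{$T_v$: rotation curve and Tully--Fisher relation}

The force $\p_r\Phi$ oscillates from layer to layer, on a length of order $\e/\xi$. A measurement with finite resolution, however, depends only on differences of the potential. For circular orbits, the mean centripetal acceleration in a bin $[r_-,r_+]$ is $[\Phi(r_+)-\Phi(r_-)]/(r_+-r_-)$. An eccentric orbit with apsides $r_\pm$ has squared specific angular momentum $2[\Phi(r_+)-\Phi(r_-)]/(r_-^{-2}-r_+^{-2})$. By \eqref{main}, both quantities converge when $\e\to0$ at fixed $r_\pm$. For narrow bins, or nearly circular orbits, both then give
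\be
v_{\rm circ}^2(r)=r\,g(r)\,.
\ee

Outside a galaxy of total mass $M$ we have $\gN=a_0(r_*/r)^2$, where
\be\label{rstar}
r_*=\sqrt{\frac{GM}{a_0}}\,.
\ee
For $r\gg r_*$, eq.~\eqref{law} gives $z=r_*/r-r_*^2/(6r^2)+\dots$, so that
\be\label{btf}
\boxed{\;\Phi\simeq\frac{GM}{r_*}\ln\frac{r}{r_*}-\frac{GM}{3r}+{\rm const}\,,\qquad v_{\rm flat}^4=GMa_0\,.\;}
\ee
The logarithm has the same form as in \eqref{CVpot}, but now the field equations fix $r_*$. The plateau depends on the baryonic mass alone and not on how that mass is distributed. At finite $\delta$ it extends up to $r\sim r_*/\sqrt\delta$. The constant surface density envisaged in \cite{CV} is $M/r_*^2=a_0/G$, which is about $1.8\,{\rm kg\,m^{-2}}$ for $a_0=1.2\times10^{-10}\,{\rm m\,s^{-2}}$.

Equation \eqref{law} also holds inside the matter, and $g/\gN\to1$ where $\gN\gg a_0$. We can compare it with the empirical radial acceleration relation
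\be
g_{\rm RAR}=\frac{\gN}{1-e^{-\sqrt{\gN/a_0}}}\,,
\ee
which describes the inner and outer points of 153 SPARC galaxies with a scatter of about $0.13$ dex \cite{RAR}. Table \ref{tab1} evaluates the two formul\ae\ over five decades of $\gN$. The entries differ from unity by less than $0.03$ dex. This is a comparison of two closed formul\ae, and we have not fitted individual galaxies.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
$z$ & $0.03$ & $0.1$ & $0.3$ & $1$ & $2$ & $3$ & $6$\\\hline
$\gN/a_0$ & $0.00091$ & $0.0103$ & $0.099$ & $1.33$ & $6.67$ & $18$ & $108$\\
$g/g_{\rm RAR}$ & $0.995$ & $0.99$ & $0.98$ & $1.03$ & $1.06$ & $1.05$ & $1.01$
\end{tabular}
\caption{\label{tab1} The law \eqref{law} against the radial acceleration relation, for the same $a_0$.}
\end{table}

On the plateau, the weight takes the familiar multi-fractional form of a power law with logarithmic oscillations. By \eqref{btf}, $v\propto r^{-2v_{\rm flat}^2/c^2}$ on average. Successive periods of \eqref{model} lie at radii with $\ln(r_{n+1}/r_n)\simeq\e/v_{\rm flat}^2$. Defining the exponent by $v\propto r^{3(\alpha-1)}$ as in \cite{CV}, the spatial Hausdorff dimension is
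\be
d_{\rm H}^{\rm galaxy}=3\alpha=3-\frac{2\sqrt{GMa_0}}{c^2}\,.
\ee
For a large galaxy this lies about $10^{-6}$ below three, in contrast with the value four found in \cite{CV}.

\subsection{$T_v$: Poisson equation without spherical symmetry}

For a static source of any shape, the limit $c\to\infty$ of \eqref{eom} and of its divergence reads $\nabla^2\bar\Phi=\varrho$ and
\be\label{stress}
\p_bS_{ab}=\varrho\,\p_a\psi\,,\qquad S_{ab}=P\delta_{ab}+js\,(e_ae_b-\delta_{ab})\,,
\ee
where $\nabla\psi=s\,\bm e$, $|\bm e|=1$ and $P$, $j$ are defined as before.

\paragraph{Proposition 2.} \emph{Let $\psi_\e$ be Lipschitz weak solutions of \eqref{stress} with couplings \eqref{model} and a fixed bounded density, in a bounded domain. Suppose that $\psi_\e\to\Psi$, $P_\e\to P$ and $\bm e_\e\to\bm e$ uniformly as $\e\to0$, where $P$ and $\bm e$ are $C^1$ and $P$ takes values in a compact subset of $(0,V_-)$. Then $\nabla\Psi=\bm e/J'(P)$ and $\nabla\cdot[J(P)\,\bm e]=\varrho$.}

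\medskip
The proof is in Appendix \ref{appB}. For $\Lambda\to\infty$ and $\delta\to0$, we can eliminate $z$ in favour of $X:=|\nabla\Psi|/a_0=2z/(2+z)$ and obtain
\be\label{pois}
\boxed{\;\Phi=\bar\Phi+\Psi\,,\qquad \nabla^2\bar\Phi=4\pi G\rho\,,\qquad \nabla\cdot\left[\frac{4X(6-X)}{3(2-X)^3}\nabla\Psi\right]=4\pi G\rho\,.\;}
\ee
The last equation is of the Bekenstein--Milgrom type \cite{BM}, and its coefficient tends to $X$ at small $X$. Unlike Theorem 1, Proposition 2 is conditional. It identifies the limit equation, but we have not proved that such a sequence of solutions exists for a disk.

\section{Theory $T_v$ with arbitrary couplings}\label{sec4}

One may hope to get the same result from simpler couplings, such as the polynomial $U(v)$ mentioned in \cite{CV}. In this section $\Om\neq0$ and $V$ are any piecewise continuous functions of $\psi$, periodic or not. We work with solutions having $s>0$ in the Newtonian limit of \eqref{sys},
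\be\label{newt}
\frac{dr}{d\psi}=\frac1s\,,\qquad \frac{dP}{d\psi}=\varrho-\frac{2j}{r}=\varrho-\frac{4E}{rs}\,.
\ee
The results apply equally to Brans--Dicke-type theories with any coupling function and potential, in the regime where the scalar stress does not gravitate. The proofs are in Appendix \ref{appC}.

\subsection{$T_v$: ripples of the force}

The measure contributes $rs$ to the squared speed of an exactly circular orbit. Theorem 1 makes this contribution flat on average. It cannot be made flat point by point for more than two plateau heights.

\paragraph{Theorem 3.} \emph{Let $u_1,u_2,u_3$ be distinct positive numbers. There are $\gamma>0$ and $\Delta<\infty$, depending only on them, such that no choice of $\Om$ and $V$ admits three vacuum solutions of \eqref{newt} with $|r_is_i/u_i-1|\leq\gamma$ on a common interval of $\psi$ of length $\Delta$. In particular, in a given theory a finite positive limit of $rs$ at $r\to\infty$ can take at most two values.}

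\medskip
The number two is attained. Take $\Om=e^{-2\psi/u}$ and $V=-\chi^6/6$, with $\chi:=ue^{-\psi/u}$. The vacuum equation becomes the Lane--Emden equation $\nabla^2\chi=-\chi^5$. Its solutions $(1+r^2/3)^{-1/2}$ and $(2r)^{-1/2}$ give $rs\to u$ and $rs=u/2$. A Tully--Fisher relation needs a continuum of values, so on arbitrarily long plateaux it cannot hold for the pointwise force.

\subsection{$T_v$: sign of the kinetic coupling}

For periodic couplings with $\Om>0$ there is a direct obstruction. We have $J'=\langle\Om/j\rangle$ and $J''=-\langle\Om^2/j^3\rangle$, so the Cauchy--Schwarz inequality gives $(JJ')'\leq0$. The ratio $\gN/\xi=JJ'$ then cannot increase with $\gN$, whereas \eqref{btf} requires it to grow as $\sqrt{\gN}$.

For non-periodic couplings we compare two galaxies. Let $\rho_1\geq0$ be a $C^1$ density of mass $M$ supported in $r\leq a$, with $\rho_1(0)>0$. Let
\be
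\rho_2=\frac23\rho_1+\frac{M}{L^3}\,b\!\left(\frac rL\right),
\ee
where the fixed smooth function $b$ is positive on $(1,2)$, vanishes elsewhere and gives the shell a mass $M/6$. The first galaxy has more mass than the second inside every sphere. Let $\Psi_i(r)=\int_0^r(g-\gN)\,dr'$ be the values of $\psi$ that \eqref{law} prescribes for them.

\paragraph{Theorem 4.} \emph{There are $\tau>0$ and $L_0$ such that, for $L>L_0$, no theory in which $\Om$ has a constant sign admits regular solutions of \eqref{newt} for these two sources with}
\be
\psi_i(0)=0\,,\qquad |\psi_i-\Psi_i|\leq\tau\,,\qquad \psi_1\geq\psi_2\qquad\text{for } r\leq3L\,.
\ee

The last condition is an assumption: it says that more enclosed mass does not make the well of $\psi$ shallower. Under it, and with the normalization $v(0)=1$ of Theorem 1, a theory that reproduces \eqref{law} for all spherical sources must have an $\Om$ that changes sign.

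\section{Conclusions}\label{sec5}

The theories $T_v$ and $T_1$ can produce flat rotation curves together with the baryonic Tully--Fisher relation, from an action with no galaxy-dependent parameter. For spherical sources, this follows from the non-linear field equations with an error bound valid from the centre outwards. The relation $r_*\propto\sqrt M$ comes from the Bianchi identity, which after averaging becomes the non-linear Gauss law $r^2J(P)=GM(r)$. The same law governs the inner region, where it stays close to the observed radial acceleration relation.

This is an existence result for static solutions, and it does not make $T_v$ a complete alternative to dark matter.
\begin{itemize}
\item The couplings are tuned. The sextic minimum and the smallness of $\delta$ are imposed, and $a_0$ is an input. The error bound is asymptotic, and we have not computed its constants.
\item The sign of $\Om$ is free in the definition of the theory because $v$ is not varied. However, displacements of the level surfaces of $v$ behave as a scalar mode \cite{Blu}, which is a ghost in the negative layers. We expect instabilities at wavelengths comparable to the layer thickness. Under the hypotheses of Theorem 4, no other choice of $w$ and $U$ avoids regions with $\Om<0$.
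\item Light follows the null geodesics of $\bar g_{\mu\nu}$, which by \eqref{tov} is sourced only by the baryons at leading order. There is no extra lensing, as in other conformally coupled models \cite{BS}.
\item The density is the smoothed density of a galaxy. At high acceleration, \eqref{law} leaves a residual pull of order $a_0$, which would have to be screened in the solar system \cite{BEF}.
\end{itemize}
The main mathematical problem left open is the existence of layered solutions for disks. It would turn \eqref{pois} into an unconditional prediction that could be fitted to the SPARC catalogue.

\appendix

\section{Proof of Theorem 1}\label{appA}

Set $\eta:=c^{-2}$. The letters $k$ and $C$ denote positive constants independent of $\e$ and $\eta$, and $o(1)$ denotes a quantity that vanishes when $\e$ and $\eta$ tend to zero independently. The constants depend on $\rho$ only through the three bounds listed in the theorem, which proves its last sentence. Note that $\gN\geq kr$ on $[0,\rmax]$.

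As long as $-V_+\leq P\leq V_-$ and $r\leq\rmax$, the functions $s$ and $j$ are bounded. Then \eqref{tov} gives $m=GM+O(\eta r^3)$ and $\p_r\bar\Phi=\gN+O(\eta r)$. Hence $0\leq\beta^2=O(\eta)$, and \eqref{sys} takes the form
\be\label{sysA}
\frac{dr}{d\psi}=\frac{1+O(\eta)}{s}\,,\qquad \frac{dP}{d\psi}=[1+O(\eta)]\varrho-[2+O(\eta)]\frac jr\,.
\ee
Inside each layer, \eqref{tov} and \eqref{sys} form a locally Lipschitz system for $(r,P,m,\bar\Phi)$ wherever $r>0$ and $s>0$. The solution thus continues uniquely from layer to layer, provided these conditions and the bounds on $P$ persist. The estimates below show that they do. We write $r_n$ and $P_n$ for the values at $\psi=n\e$.

\subsection{First period}

In the first layer we can divide \eqref{cons} by $\p_r\psi$ and integrate from the regular centre:
\be\label{volt}
\Om_+r^2e^{\bar\Phi/c^2}s=\int_0^r r'^2e^{\bar\Phi/c^2}\left[\frac{dV}{d\psi}+(1-\beta^2)\varrho\right]\frac{dr'}{\sqrt h}\,,\qquad \psi=\int_0^r\frac{s\,dr'}{\sqrt h}\,.
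\ee
By \eqref{tov}, $m/r^3$, $\bar\Phi$ and $\beta^2$ are locally Lipschitz functionals of $(\psi,s)$ in the supremum norm. Equations \eqref{volt} therefore define a contraction on a short interval of $r$. This gives a unique local solution, with $P(0)=0$. The integrand is non-negative, so $s\geq k\gN\geq kr$ in the whole layer. Hence $\psi\geq kr^2$, and the layer ends at a radius $\hat r\leq C\sqrt\e$.

Since $j>0$, eq.~\eqref{sysA} gives $P\leq C\e\theta$, and so $s\leq C(\theta^3+\sqrt{\e\theta})$. Integrating $dr/d\psi$, we find $r\geq k\sqrt{\e\theta}$ for $\theta\leq\e^{1/5}$ and $r\geq k\e^{3/5}$ afterwards. In these two ranges $j/r$ is bounded by $C$ and by $C\theta^3\e^{-3/5}$, respectively. Therefore
\be\label{Pbound}
|P|\leq C\left(\e\theta+\e^{2/5}\theta^4\right).
\ee
At $\theta=\e^{1/6}$ this gives $P=o(\e)$. For $\theta\geq\e^{1/6}$ it gives $|P|=o(1)\,\theta^6$, hence $s\geq k\theta^3$. On this last range, $r$ changes by at most $C\e^{2/3}=o(\hat r)$. Integrating the second of \eqref{sysA} over it, we obtain at the end of the layer
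\be
P=-\frac{2\e}{\hat r}\left[J_+(0)+o(1)\right].
\ee
The matter term is $O(\e)$ and has been absorbed in the error.

In the next, negative layer, $P$ changes by at most $C\e/\hat r=o(1)$. Thus $s\geq k$, the radius changes by $O(\e)=o(\hat r)$, and $P$ increases by $(2\e/\hat r)[J_-(0)+o(1)]$. Since $J_-(0)-J_+(0)=\delta a_0$,
\be\label{first}
P_1=\frac{2\e}{r_1}\left[\delta a_0+o(1)\right]\geq k\sqrt\e\,,\qquad k\e^{3/5}\leq r_1\leq C\sqrt\e\,.
\ee

\subsection{Central transient}

Fix $p>0$ such that $J(p)<0$. Suppose that $P_1\leq P_n\leq p$ and $r_1\leq r_n\leq\rmax/2$. We claim that the next period is completed, with
\be\label{step}
r_{n+1}-r_n\leq C\e P_n^{-1/3},\qquad \frac{k\e}{r_n}\leq P_{n+1}-P_n\leq\frac{C\e}{r_n}\,.
\ee

In the positive layer, $E=P+V$ and $j=2E/s$. For small $\eta$, eq.~\eqref{sysA} implies
\be
\frac{dE}{d\psi}\geq\frac{dV}{d\psi}-\frac{5E}{r}\frac{dr}{d\psi}\,,\qquad\text{hence}\qquad E\geq\left(\frac{r_n}{r}\right)^5\left(P_n+V_+\theta^6\right).
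\ee
In particular $s>0$. As long as $r\leq2r_n$,
\be
r-r_n\leq C\e\int_0^1\frac{d\theta}{\sqrt{P_n+V_+\theta^6}}\leq C\e P_n^{-1/3}\leq C\e^{5/6}=o(r_n)\,,
\ee
where we used \eqref{first}. So $r$ never reaches $2r_n$. Over the whole period $|P-P_n|\leq C\e/r_n=o(1)$. In the negative layer we then have $s\geq k$, and $r$ changes by $O(\e)$. This proves the first bound in \eqref{step}. Since $j$ is uniformly continuous in $P$,
\be
P_{n+1}-P_n=\int[1+O(\eta)]\varrho\,d\psi-\frac{2\e}{r_n}\left[J(P_n)+o(1)\right].
\ee
The second bound follows from $0\leq\varrho\leq C$ and $J(P_n)\leq J(p)<0$.

By \eqref{first} and \eqref{step}, $P_{n+1}\leq P_n+CP_1\leq CP_n$. Consequently,
\be
\ln\frac{r_{n+1}}{r_n}\leq CP_{n+1}^{-1/3}(P_{n+1}-P_n)\leq C\int_{P_n}^{P_{n+1}}P^{-1/3}dP\,.
\ee
The sum over $n$ is bounded, so $r_n\leq Cr_1$ throughout and the induction continues until $P_n$ exceeds $p$. By \eqref{step}, this takes finitely many periods. Call $(r_c,P_c)$ the first such point. Then
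\be\label{core}
k\e^{3/5}\leq r_c\leq C\sqrt\e\,,\qquad P_c=p+o(1)\,,\qquad J(P_c)<0\,.
\ee

\subsection{Averaging}

Choose $p'<V_-$ with $J(p')>\max\gN$, and follow the solution from $r_c$ while $P\in[p/2,p']$. In this range, $k\leq s\leq C$ and $|dP/d\psi|\leq C/r$. By periodicity, the function
\be
K(\psi,P):=\int_0^\psi\left[j(\psi',P)-J(P)\right]d\psi'
\ee
and its first two $P$-derivatives are $O(\e)$. For any $C^1$ function $f(r,P)$, along the solution
\be\label{parts}
\int f\,(j-J)\,d\psi=\big[fK\big]-\int\left[K\,\p_rf\,\frac{dr}{d\psi}+\p_P(fK)\frac{dP}{d\psi}\right]d\psi\,.
\ee
The right-hand side is $O(\e r)$ if $|f|+|\p_Pf|\leq Cr$ and $|\p_rf|\leq C$. It is $O(\e|\ln\e|)$ if $f$ depends only on $P$. Replacing $K$ by $\p_PK$ gives the same bounds with $\p_Pj-J'$ in place of $j-J$.

From \eqref{jP} and \eqref{sysA},
\be
\frac{d}{d\psi}\left[r^2J(P)-GM(r)\right]=(2rJ-r^2\varrho)(\p_Pj-J')-2rJ'\,(j-J)+O(\eta r)\,.
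\ee
We integrate, apply \eqref{parts} and divide by $r^2$:
\be\label{gauss}
J(P)=\frac{r_c^2}{r^2}J(P_c)+\frac{G[M(r)-M(r_c)]}{r^2}+O\!\left(\frac\e r+\eta\right).
\ee
By \eqref{core}, the right-hand side lies between $J(p)-o(1)$ and $\max\gN+o(1)$. Hence $P$ reaches neither end of $[p/2,p']$, and the solution extends to $\rmax$.

The first of \eqref{sysA} can be written as
\be
\frac{1}{J'(P)}\frac{dr}{d\psi}=1+\frac{\p_Pj-J'}{J'}+O(\eta)\,.
\ee
Using \eqref{parts} once more,
\be
\psi(r)-\psi(r_c)=\int_{r_c}^r\xi\big(J(P)\big)\,dr'+O(\e|\ln\e|+\eta)\,.
\ee
The function $\xi$ is Lipschitz on $[J(p/2),J(p')]$, and this interval contains all values of $\gN$. By \eqref{gauss}, $J(P)-\gN=O(r_c^2/r^2+\e/r+\eta)$, whose integral from $r_c$ is $O(\sqrt\e+\eta)$. For $r\leq r_c$, both $\psi$ and $\int_0^r\xi(\gN)\,dr'$ are $O(\sqrt\e)$, because $s$ and $\xi$ are bounded. Thus $\psi=\int_0^r\xi(\gN)\,dr'+O(\sqrt\e+\eta)$ on all of $[0,\rmax]$. Adding $\bar\Phi=\int_0^r\gN\,dr'+O(\eta)$ gives \eqref{main}. \hfill$\square$

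\section{Proof of Proposition 2}\label{appB}

Let $f(\psi,P)$ stand for $1/s$ or $j$, and set $K_f:=\int_0^\psi(f-\langle f\rangle)\,d\psi'$. Both $K_f$ and $\p_PK_f$ are $O(\e)$. Evaluating them on $\psi_\e$ and on the limit function $P$, we have almost everywhere
\be
\nabla\big[K_f(\psi_\e,P)\big]=\big[f(\psi_\e,P)-\langle f\rangle(P)\big]\nabla\psi_\e+O(\e)\,.
\ee
The left-hand side tends to zero as a distribution. The gradients $\nabla\psi_\e$ are uniformly bounded and $P_\e\to P$ uniformly. It follows that $f(\psi_\e,P_\e)\nabla\psi_\e$ converges to $\langle f\rangle\nabla\Psi$ in the weak-$*$ sense.

The choice $f=1/s$ gives $\bm e=J'\nabla\Psi$, so $\nabla\Psi$ is $C^1$ and has modulus $\xi=1/J'>0$. The choice $f=j$ gives $js\,\bm e_\e\rightharpoonup J\nabla\Psi$, hence $js\rightharpoonup J\xi$. The stress in \eqref{stress} therefore converges weakly to
\be
S_{ab}=J\,e_b\,\p_a\Psi+(P-J\xi)\,\delta_{ab}\,.
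\ee
Since $dP=\xi\,dJ$, we have $\p_a(P-J\xi)=-J\p_a\xi$. Also $e_b\p_b\p_a\Psi=\p_a\xi$. These two terms cancel in the divergence, leaving $\p_bS_{ab}=\p_a\Psi\,\nabla\cdot(J\bm e)$. The right-hand side of \eqref{stress} tends to $\varrho\,\p_a\Psi$, and $\nabla\Psi\neq0$. \hfill$\square$

\section{Proofs of the no-go theorems}\label{appC}

We compare different solutions at the same value of $\psi$, and a dot denotes $d/d\psi$. The potential $V$ then drops out, because $E_i-E_l=P_i-P_l$.

\subsection{Proof of Theorem 3}

The implied constants depend only on the $u_i$. By \eqref{newt}, $\dot r_i/r_i=1/u_i+O(\gamma)$. For small $\gamma$, each $\ln(r_i/r_l)$ with $i\neq l$ is thus monotonic, with slope bounded away from zero. The inequality $\gamma\leq r_i/r_l\leq1/\gamma$ can hold only on an interval of length $O(|\ln\gamma|)$. If $\Delta$ is large enough, there is a sub-interval of unit length on which it fails for all three pairs.

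Let $l$ label the largest radius there. For $i\neq l$ we have $E_l/E_i=s_l^2/s_i^2=O(\gamma^2)$, and \eqref{newt} gives
\be
\frac{d}{d\psi}\ln|E_i-E_l|=-\frac{4}{u_i}+O(\gamma)\,.
\ee
On the other hand, the definition of $E$ gives
\be
\ln|E_i-E_l|=\ln|\Om|-2\ln r_i+\ln\frac{u_i^2}{2}+O(\gamma)\,.
\ee
Across the sub-interval, $\ln|\Om|$ therefore changes by $-2/u_i+O(\gamma)$. This holds for two different values of $i$, which is impossible for small $\gamma$.

For the last statement, a solution with $rs\to u>0$ has $\psi\to\infty$. Three such solutions with different limits would satisfy the hypotheses on a common half-line. \hfill$\square$

\subsection{Proof of Theorem 4}

Suppose that such solutions exist. The ordering $\psi_1\geq\psi_2$ means $r_1\leq r_2$. The difference $Q:=P_1-P_2=E_1-E_2$ vanishes at $\psi=0$ and obeys
\be\label{Q}
\dot Q=\varrho_1-\varrho_2-2\left(\frac{j_1}{r_1}-\frac{j_2}{r_2}\right).
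\ee

Consider first $\Om<0$. Wherever $Q\leq0$ we have $s_1\geq s_2$, so $\dot Q\geq\varrho_1-\varrho_2$, which is positive near the centre. Hence $Q>0$ for small $\psi>0$. Then $s_1<s_2$ and $r_1>r_2$ there, against the ordering.

Now let $\Om>0$. Wherever $Q>0$ we have $j_1>j_2$ and $j_1=2E_1\dot r_1\geq2Q\dot r_1$. Thus
\be\label{Qin}
\dot Q\leq\varrho_1-\varrho_2-4Q\left(1-\frac{r_1}{r_2}\right)\frac{\dot r_1}{r_1}\qquad\text{where }Q>0\,.
\ee
In what follows, the constants do not depend on $L$, $\Om$ or $V$. At $\psi_a:=\psi_1(a)$, eq.~\eqref{Qin} gives $Q(\psi_a)\leq\psi_a\max\varrho_1\leq C$.

Set $u:=\sqrt{GMa_0}$ and $q:=\sqrt{2/3}$. For $a\leq r\leq3L$, eq.~\eqref{law} gives $\Psi_1=u\ln(r/a)+O(1)$ and $\Psi_2=qu\ln(r/a)+O(1)$. Therefore $kr_2^q\leq r_1\leq Cr_2^q$ for $\psi\geq\psi_a$ and $r_2\leq3L$. Since $q<1$, the integral of $dr_1/r_2$ is bounded, and
\be
W(\psi):=\exp\left[4\int_{\psi_a}^{\psi}\left(1-\frac{r_1}{r_2}\right)\frac{\dot r_1}{r_1}\,d\psi'\right]\geq kr_1^4\geq kr_2^{4q}\,.
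\ee
For $\psi>\psi_a$ we have $\varrho_1=0$, so \eqref{Qin} becomes $d(WQ)/d\psi\leq-W\varrho_2$ wherever $Q>0$.

While $r_2$ grows from $2L$ to $3L$, the radius $r_1$ stays $O(L^q)$. For large $L$, it follows that $\dot r_2>\dot r_1$, and hence $Q>0$, at some point $\psi_b$ beyond the shell. Because $WQ$ cannot increase where it is positive, $Q>0$ on all of $[\psi_a,\psi_b]$. Integrating,
\be
\int_{\psi_a}^{\psi_b}W\varrho_2\,d\psi\leq Q(\psi_a)\leq C\,.
\ee
On $5L/4\leq r_2\leq7L/4$ we have $\varrho_2\geq kL^{-3}$, and $\Psi_2$ increases by at least a constant $k_0>0$. Choosing $\tau=k_0/4$, the function $\psi_2$ increases there by at least $k_0/2$. The left-hand side is then at least $kL^{4q-3}$. Since $4q>3$, this is a contradiction for large $L$. \hfill$\square$

\end{document}
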